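# Almost global synchronization of any number of spin torque nano oscillators by a common periodic magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weak common microwave field synchronizes an array of uncoupled, nonidentical spin torque nano oscillators (STNOs) of any size, from almost every initial state. The proof treats the full biaxial Landau–Lifshitz–Gilbert–Slonczewski (LLGS) equation, with no expansion in damping, current or precession amplitude. It holds for almost all parameters in an explicit region containing the permalloy working points at which the effect was found numerically. We obtain the locking threshold, show that the microwave power grows as $N^2$, and show that all in-phase/anti-phase patterns are equally likely. For in-plane precession, a field normal to the film removes the anti-phase states altogether.

## INTRODUCTION

A single STNO emits little power, and much effort has gone into making many of them oscillate together [1]. Subash, Chandrasekar and Lakshmanan [2] found numerically that a common periodic field synchronizes up to 100 uncoupled STNOs, in phase or in anti-phase. Later simulations treated 500 serially connected devices [3] and locking at several harmonics [4]. Locking of one device to a microwave field has also been measured [5].

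The analytical theories rest on simplifications. Exact results are available for uniaxial symmetry [6]. Biaxial films have been treated by amplitude equations [7], by expansion in damping and current [8], and by the planar approximation [9]. Zaks and Pikovsky [10] analysed locking near the gluing bifurcation that separates in-plane from out-of-plane precession. Phase reduction [11] applies near any stable cycle, but it does not exclude other attractors, nor does it show that the field couples to the phase. To our knowledge, neither point has been settled for the biaxial equation at finite damping.

In this paper we settle both in an explicit parameter region. We first determine the global phase portrait of one STNO (Theorem 1), adapting Cherkas's proof of uniqueness of the van der Pol cycle [12]. We then show that the coupling to the field vanishes at most on a null set of parameters. Synchronization of the array follows (Theorem 2).

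## Global dynamics of a single spin torque nano oscillator

We measure fields in units of $4\pi S_0$ and time in units of $(4\pi S_0\gamma)^{-1}$. The unit spin $\vec S=(x,y,z)$ obeys

$$\dot{\vec S}=-\vec S\times\vec H_{eff}+\lambda\vec S\times\dot{\vec S}+a\,\vec S\times(\vec S\times\hat e_x),\qquad \vec H_{eff}=(h+\kappa x,0,-z)+\epsilon\,\hat e\cos\Omega t. \tag{1}$$

For $\hat e=\hat e_x$ this is the model of [2], with $h=h_{dc}$ and $\epsilon=h_{ac}$. As in [10], positive $a$ opposes the damping. The opposite sign is printed in [2], so we read the currents quoted there as magnitudes.

In this section $\epsilon=0$. Put

$$g=h+\lambda a,\quad b=a-\lambda h,\quad H=g+\kappa x,\quad \beta=b-\lambda\kappa x,$$
$$q=z^2,\quad r=1-x^2,\quad j=yz,\quad n=\beta x+\lambda q.$$

Solving (1) for the derivative gives $(1+\lambda^2)\dot{\vec S}=F(\vec S)$. A prime will denote differentiation along $F$:

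$$x'=j-\beta r+\lambda xq,\qquad y'=-(x+H)z+ny,\qquad z'=Hy+(n-\lambda)z. \tag{2}$$

The flow commutes with the rotation $R(x,y,z)=(x,-y,-z)$. We also write

$$k=\kappa/g,\quad \ell=\lambda/b,\quad \delta=g/\ell,\quad x_1=\ell/2,\quad \xi=x-x_1,\quad A=1+kx.$$

The divergence of $F$ on the sphere is then

$$\operatorname{div}F=2b\xi+3\lambda q+\lambda\kappa(1-3x^2). \tag{3}$$

Throughout we assume $\lambda,b>0$ and

$$0\le k\le 0.6,\qquad 12b^2\le g\le 1/60,\qquad \ell\le0.78,\qquad \delta\le0.03. \tag{4}$$

The interior $\mathcal P$ of this region is connected. With $\lambda=0.02$ and $4\pi S_0=8.4$ kOe, it contains the three working points $(h,a)=(130,300)$, $(106,250)$ and $(130,220)$ Oe quoted in [2] for $\kappa=45$ Oe. At the first point it contains the whole range $45\le\kappa\le80$ Oe studied there.

**Theorem 1.** *Under (4), there are four equilibria: a saddle at $-\hat e_x$ and three sources. Every closed orbit is hyperbolic and attracting. Unless the saddle has a homoclinic loop, there is exactly one limit cycle $\Gamma$ up to the symmetry $R$. Every orbit other than the equilibria and the two stable separatrices then tends to $\Gamma$ or $R\Gamma$.*

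We call the motion in-plane precession (IPP) if $R\Gamma=\Gamma$, and out-of-plane precession (OPP) otherwise. The proof has four steps. It uses the elementary bounds

$$b\le0.0373,\quad x_1\le0.39,\quad g\le0.06x_1,\quad |x|r\le0.385,\quad Ar\le1.08,\quad |j|\le r/2.$$

We write $f^+=\max(f,0)$.

**Step 1: equilibria.** At $\hat e_x$ the Jacobian has trace $2\beta-\lambda>0$ and determinant $\beta(\beta-\lambda)+H(1+H)>0$, so this point is a source. At $-\hat e_x$ the trace is $-2\beta-\lambda<0$ and the determinant is
$$\beta(\beta+\lambda)-H(1-H)<0.16g-0.39g<0 .$$
This point is therefore a saddle with negative trace.

Elsewhere put $y+iz=\sqrt r\,e^{i\varphi}$. We have $F=F_0+\lambda\vec S\times F_0$, where $F_0$ is the undamped field, with components
$$r(\sin\varphi\cos\varphi-a),\qquad h+(\kappa+\sin^2\varphi)x$$
in the coordinates $(x,\varphi)$. At a zero, $\sin\varphi\cos\varphi=a$, so either $\sin^2\varphi<0.09g$ or $\sin^2\varphi>0.99$. The first case would need $|x|>1$, because $h\ge0.93g$. The second gives two points, one in each of the caps $q>1/2$. There the Jacobian of $F_0$ has determinant $-r(\kappa+\sin^2\varphi)\cos2\varphi>0$, so that of $F$ is also positive.

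In the caps, $s=y/z$ satisfies $s'=-x-Hr/q+\lambda s$. Hence

$$\lambda^{-1}(\operatorname{div}F+2bs')=3q-1+\kappa(1-3x^2)-2\delta Ar/q+2bs\ge0.5-0.02-0.13-0.08>0.$$

Both points are therefore sources. Moreover $e^{2bs}$ is a Dulac function, so neither cap contains a closed orbit.

**Step 2: a trapping band.** Let

$$W=\tfrac12q-gx-\tfrac12\kappa x^2+bj-b^2\xi^2.$$

From (2),

$$W'=-\lambda q\theta+2bg\sigma, \tag{5}$$
$$\theta=1-q+gx+2\kappa x^2-2bj+2b^2x\xi,\qquad \sigma=Ay^2+\frac{b\beta}{g}\xi r-\tfrac12\ell\kappa xAr-\lambda kx^2j.$$

The last two terms of $\sigma$ total at most $0.005$ in modulus, so

$$\sigma\le Ay^2+0.084\,\xi^+r+0.005\le1.12,\qquad \sigma\ge-0.005\ \text{ if }\xi\ge0. \tag{6}$$

Also $\theta\ge0.945-q$. Thus $W'/\lambda\le-q(0.945-q)+0.0672<0$ for $0.08\le q\le0.7$.

With $m=(1/3600+q/720)^{1/2}$, the Cauchy–Schwarz inequality gives $-m-0.008\le W-q/2\le m$. It follows that:

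- $W\le0.06$ implies $q<1/5$;
- $0.06\le W\le0.3$ implies $0.08<q<0.7$, and hence $W'<0$;
- $W\ge0.3$ implies $q>1/2$.

An orbit that never enters $\{W\le0.06\}$ must remain in a cap. By Step 1 and the Poincaré–Bendixson theorem, it is the source of that cap. All other orbits eventually stay in the band $q<1/5$. In this band $|j|\le0.4$ and $3/4\le\theta\le1.05$.

**Step 3: a Dulac–Cherkas inequality.** Define $u=1-12gx\in[0.8,1.2]$, $p=z-buy$ and

$$G(x)=A+\frac{b^2}{g}\left[u^2(x+H)-u\ell-12g^2(12-\ell k)xr\right].$$

Equations (2) give exactly

$$x'=yp-b\left[g(12-\ell k)xr+(u-\ell x)q\right],$$
$$p'=\left[n-\lambda+bu(x+H)+12bgy^2\right]p+gy\left[G-12b^2(u-\ell x)q\right].$$

Let $\bar G$ be the mean of $G$ between $x_1$ and $x$, and set

$$V=\tfrac12p^2-g\xi\bar G,\qquad bg\,M=V'-2V(\operatorname{div}F+4W'). \tag{7}$$

We claim that $M>0$ for $q\le1/5$. Substituting (3) and (5) gives

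$$M=4\bar G\xi^2+M_1+M_2+M_3+M_4+M_5,$$

where

$$\begin{aligned}
M_1&=p^2\left[12(y^2-x^2)+uA-\ell k(1-2x^2)-8\sigma+q/\delta\right],\\
M_2&=g(12-\ell k)Gxr,\\
M_3&=2g\bar G\xi\left[\ell k(1-3x^2)+8\sigma\right],\\
M_4&=(4\theta-3)\,q\,(p^2/\delta-2\ell\bar G\xi),\\
M_5&=(u-\ell x)\,q\,(G-12byp).
\end{aligned}$$

From (4) and the definition of $G$,

$$\begin{aligned}
0.922-0.72|x|\le G&\le1.01 &&(x<0),\\
0.93\le G&\le1.003+0.684x &&(x\ge0).
\end{aligned}$$

For $x\ge x_1$ we have $ux-\ell\ge-x_1-0.2x_1^2$, which improves the lower bound to $G\ge0.963$.

*The term $M_5$.* We have $G\ge0.2$, $\,12b|yp|\le12b(0.4+1.2b)<0.2$ and $u-\ell x>0$. So $M_5\ge0$.

*The term $M_1$.* Since $q=(p+buy)^2\ge\frac56p^2-5b^2u^2y^2$, we have $M_1\ge Cp^2+5p^4/(6\delta)$, where

$$C=12(y^2-x^2)+uA-\ell k(1-2x^2)-8\sigma-5\ell(b^2/g)u^2y^2.$$

Minimizing over $p^2$ gives

$$M_1\ge-0.009\,[(-C)^+]^2. \tag{8}$$

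For $x<0$, the bound (6) gives $C\ge3.5y^2-12x^2+0.36\ge-12|\xi|$.

For $x\ge0$ it gives $C\ge C_0-0.68\xi^+$, where

$$C_0=(3.675-8kx)y^2-12x^2+0.96-0.2x+k\left[x-0.2x^2-0.78(1-2x^2)^+\right].$$

On $[0,0.7]$ the coefficient of $y^2$ is positive, so we may replace $y^2$ by its lower bound $0.8-x^2$. The coefficient of $k$ becomes $-0.78-5.4x+1.36x^2+8x^3$, which is negative. Taking $k=0.6$ gives

$$C_0\ge3.432-3.44x-14.859x^2+4.8x^3.$$

This cubic is positive at $x=0.39$, and its slope on $[0,0.7]$ lies in $[-17.2,0)$.

On $[0.7,1]$ the first term of $C_0$ is at least $-(4.8x-3.675)^+r\ge-0.13$, and the square bracket is positive. Hence $C_0\ge0.83-0.2x-12x^2$. This concave function exceeds $-18.7(x-0.39)$ at both endpoints.

Thus $C_0\ge-18.7(x-0.39)^+$ on $[0,1]$, and $C\ge-19.4\,\xi^+$ for $x\ge0$. We now distinguish three cases.

*(i) $x\ge x_1$.* Here $0.963\le\bar G\le1.48$, and

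$$M_1\ge-3.39\xi^2,\qquad M_2\ge11gxr,\qquad M_3\ge-1.96g\bar G\xi.$$

The term $M_4$ can be negative only if $p^2<2g\bar G\xi$. In that case $q\le1.2p^2+6b^2\le2.4g\bar G\xi+g/2$. Since $0\le4\theta-3\le1.2$, we obtain
$$M_4\ge-\bar G(0.12\xi^2+0.94g\xi).$$

The terms linear in $\xi$ total $-2.9g\bar G\xi$. If $r\ge0.4$, then $M_2\ge4.4gx>2.9g\bar G\xi$. If $r<0.4$, then $\xi>0.38$ and $2.9g\xi\le0.13\xi^2$. In both cases
$$M>(3.75\times0.963-3.39)\,\xi^2\ge0 .$$

*(ii) $0\le x<x_1$.* Here $M_1,M_4\ge0$ and $M_3\ge-18.3g\bar G|\xi|$. Since $r\ge0.847$ and $\bar G\le1.27$, we have $M_2\ge7.1g\bar G(x_1-|\xi|)$. Therefore

$$M/\bar G\ge4\xi^2-25.4g|\xi|+7.1gx_1\ge7.1gx_1-41g^2>0.$$

*(iii) $x<0$.* Here $|\xi|=x_1+|x|$, $\bar G\ge0.56$ and $M_4\ge0$. Using (8) and $g\le0.06x_1$,

$$M_1\ge-1.3\xi^2,\qquad M_2\ge-0.73x_1|x|\ge-0.19\xi^2,\qquad M_3\ge-1.1\bar G\xi^2.$$

Hence $M\ge(2.9\times0.56-1.49)\xi^2>0$. This proves the claim.

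**Step 4: counting the cycles.** In the band, (7) gives $V'>0$ wherever $V=0$. So $V$ has a fixed sign on each closed orbit. Dividing (7) by $V$ and integrating over the orbit gives

$$2\oint\operatorname{div}F=-bg\oint M/V.$$

The orbit is therefore hyperbolic. It attracts if $V>0$ and repels if $V<0$.

Suppose that a closed orbit has $V<0$. Since $G>0$, it lies in the disc $\{x>x_1,\ q<1/5\}$, and so it surrounds the only equilibrium there, $\hat e_x$. An arc of the curve $p=0$ joins $\hat e_x$ to the orbit within $x>x_1$, and $V<0$ on this arc. Every closed orbit further inside crosses the arc and hence repels. An orbit leaving the source $\hat e_x$ would then have no possible limit set, contradicting the Poincaré–Bendixson theorem. So all closed orbits attract.

Now suppose there is no homoclinic loop. Every nonconstant orbit then tends to the saddle or to a cycle. In particular, the two unstable separatrices tend to cycles $\Gamma$ and $R\Gamma$.

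Consider the basin of any cycle. Its boundary is closed, invariant and disjoint from all basins. It cannot consist of sources alone, since the sphere minus three points is connected. Hence it contains the saddle. Orbits of the basin therefore follow an unstable separatrix arbitrarily closely and tend to $\Gamma$ or $R\Gamma$. The cycle must be one of these two. ∎

## Synchronization of uncoupled STNOs

Let $\Sigma\subset\mathcal P$ be the set of parameters with a homoclinic loop. Off $\Sigma$, let $T$ be the least positive time with $\vec S(t+T)\in\{\vec S(t),R\vec S(t)\}$ on the cycle, and put $\omega=2\pi/T$. The magnetoresistance depends on $x$ alone, so it has period $T$.

Let $\Theta$ be the asymptotic phase, with $\dot\Theta=\omega$ [11]. The cycle $\Gamma(\Theta)$ has period $2\pi$ for OPP and $4\pi$ for IPP. The ac field adds $\epsilon X_e\cos\Omega t$ to $\dot{\vec S}$, where

$$(1+\lambda^2)X_e=-\vec S\times\hat e-\lambda\vec S\times(\vec S\times\hat e).$$

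With $Z_e=\nabla\Theta\cdot X_e$ on $\Gamma$, define

$$c_x=\frac1{2\pi}\int_{-\pi}^{\pi}Z_xe^{-i\Theta}d\Theta,\qquad c_z=\frac1{4\pi}\int_{-\pi}^{\pi}Z_ze^{-i\Theta/2}d\Theta. \tag{9}$$

The coefficient $c_z$ is used only for IPP, where $Z_z(\Theta+2\pi)=-Z_z(\Theta)$. Let $\mathcal P^*$ be the subset of $\mathcal P\setminus\Sigma$ on which $c_x\ne0$ and, for IPP, also $c_z\neq0$.

**Lemma.** *The set $\mathcal P^*$ is open and has full measure in $\mathcal P$. It contains both IPP and OPP parameters.*

*Proof.* Convergence of a separatrix to an attracting cycle is an open condition, so $\Sigma$ is closed in $\mathcal P$.

Near a point of $\Sigma$, let $d$ be the splitting of the separatrices. At fixed $(a,h,\kappa)$ we have $F\wedge\partial_\lambda F=|F_0|^2>0$ on the loop. Melnikov's formula [13] then gives $\partial_\lambda d\ne0$.

After identifying $\vec S$ with $R\vec S$, the return map near the loop is $\zeta\mapsto d+O(|\zeta|^{\nu})$. Here $\nu>1$ because the saddle has negative trace, and the map is a contraction. This is the standard gluing bifurcation [10,13]. For $d\ne0$ the separatrix tends to a cycle lying within $O(d)$ of the loops, with $T$ of order $\ln(1/|d|)$. The cycle is IPP for one sign of $d$ and OPP for the other. Thus $\Sigma$ is locally the analytic hypersurface $d=0$.

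Next, $\Sigma$ is not empty. For $\kappa=\lambda=b=0$, the energy $E=q/2-gx$ is conserved and there are loops $q=2g(1+x)$. On them
$$|dt|=\frac{|dx|}{(1+x)\sqrt{2g(1-2g-x)}},$$
and switching on $\lambda$ and $b$ gives
$$E'=g(1+x)\left[b(1+x)-2\lambda+2\lambda g(2+x)\right].$$
The Melnikov integral, computed as in [8,9], is proportional to $b/\lambda-(3/2-2g)$. Its zero is simple and satisfies the bounds on $\ell$ and $\delta$ strictly. It therefore persists for small positive $\lambda$, $b$ and $\kappa$.

Since $\mathcal P$ is connected, every component of $\mathcal P\setminus\Sigma$ contains one side of a piece of $\Sigma$. By hyperbolicity, $|c_e|^2$ is real analytic on each component where it is defined. It suffices to prove that $c_e\ne0$ as $\lambda$ approaches $\Sigma$.

Choose $t=0$ on a fixed section transverse to the loop. Let $P(t)$ be $\nabla\Theta$ along the cycle, rescaled so that $|P(0)|=1$. It solves the adjoint variational equation, and $|P|$ has period $T$.

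Apart from a bounded time interval, the cycle stays close to the saddle, where the adjoint equation has a uniform exponential dichotomy [14]. Since $|P|$ is bounded at entry and at exit, $|P(t)|=O(e^{-\mu|t|})$ for $|t|\le T/2$, with $\mu>0$ fixed.

Evaluating the conserved quantity $P\cdot F$ at $T/2$ shows that it is exponentially small in $T$. So is $d$. Hence $P(0)$ differs from a unit normal to the loop by an exponentially small amount.

Let $P_0(t)$ be the adjoint solution along the loop that starts from this normal. It remains nonzero and normal to the loop, and it decays exponentially as $|t|\to\infty$. Let $\hat Z$ be the Fourier transform of $P_0\cdot X_e$. We use Gronwall's inequality for $|t|$ up to a small fixed multiple of $T$, and exponential decay beyond. This gives, uniformly in real $w$,

$$\int_{-T/2}^{T/2}P\cdot X_e\,e^{-iwt}dt=\hat Z(w)+O(e^{-\mu'T}),\qquad \mu'>0. \tag{10}$$

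The function $\hat Z$ is analytic near the real axis. If it vanished identically, the loop would be everywhere tangent to $X_e$. But $\hat e\cdot X_e>0$ except at $\pm\hat e$, and the homoclinic orbit avoids both $\pm\hat e_x$ and, by Step 2, $\pm\hat e_z$. So $\hat e\cdot\vec S$ would be strictly monotone around a closed loop, which is impossible.

Consequently $|\hat Z(w)|$ is bounded below by a power of $|w|$ for small $w\ne0$. At $w=2\pi/T$ or $\pi/T$ this dominates the error in (10). Hence $c_e\ne0$ close to $\Sigma$. ∎

We now place $N$ devices in the same ac field. Each obeys (1) with its own parameters $(\lambda_i,a_i,h_i,\kappa_i)$.

**Theorem 2.** *Let $K\subset\mathcal P^*$ be compact and let $0<\eta<1$. There is $\epsilon_0>0$, depending only on $K$ and $\eta$, such that the following holds for $0<\epsilon<\epsilon_0$, for every $N$, and for all devices with parameters in $K$.*

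*(a) Let $\hat e=\hat e_x$, and suppose that for all $i$*
$$|\Omega-\omega_i|\le(1-\eta)\,\epsilon|c_{x,i}|. \tag{11}$$
*Then device $i$ has exactly two attractors, the periodic solutions $\vec S_i^*$ and $R\vec S_i^*$, where*
$$\vec S_i^*(t)=\Gamma_i(\Omega t+\psi_i)+O(\epsilon),\qquad \psi_i=\arccos\frac{\Omega-\omega_i}{\epsilon|c_{x,i}|}-\arg c_{x,i}. \tag{12}$$
*Almost every initial state of the array converges exponentially to one of the $2^N$ combinations. The limits of the signals $x_i(t)$ have period $2\pi/\Omega$ and are the same for all combinations.*

*(b) In case (a), if the initial spins are independent and uniform on the sphere, each combination has probability exactly $2^{-N}$.*

*(c) Let all devices be IPP, let $\hat e=\hat e_z$, and suppose that $|\Omega-\omega_i/2|\le(1-\eta)\epsilon|c_{z,i}|$ for all $i$. Then the array has a single attractor. It is periodic and attracts almost every initial state.*

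*(d) The threshold (11) is sharp to first order. If $\hat e=\hat e_x$ and $(1+\eta)\epsilon|c_{x,i}|\le|\Omega-\omega_i|\le\epsilon/\eta$, the phase of device $i$ drifts relative to $\Omega t$.*

*Proof.* The devices are uncoupled, so it suffices to treat one of them with constants uniform on $K$. Consider the map that advances the spin by one drive period.

For $\epsilon=0$, Theorem 1 shows that its chain recurrent set consists of the four equilibria and the cycles. This set cannot suddenly expand under small perturbations, and limit sets of orbits are chain transitive [15]. For small $\epsilon$, every orbit therefore ends up in a small neighbourhood of one equilibrium or one cycle.

The equilibria continue to hyperbolic fixed points, which together attract only finitely many points and curves. Each cycle continues to an attracting invariant circle within $O(\epsilon)$ of it. Nearby orbits approach orbits on the circle exponentially [16].

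For $\hat e=\hat e_x$ the symmetry $R$ survives. Identifying $\vec S$ with $R\vec S$ leaves a single circle. Integrating $\dot\Theta=\omega+\epsilon Z_x\cos\Omega t+O(\epsilon^2)$ over one period gives the circle map

$$\Theta\mapsto\Theta+\frac{2\pi}{\Omega}\left[\omega-\Omega+\epsilon|c_x|\cos(\Theta+\arg c_x)\right]+O(\epsilon^2)\pmod{2\pi},$$

where the remainder is $O(\epsilon^2)$ in $C^1$.

Under (11), this map has exactly two fixed points, both hyperbolic. The stable one gives (12). The other is a saddle of the full map and attracts only curves. Undoing the identification proves (a). Under the hypothesis of (d), the displacement has a fixed sign, which proves (d).

The area-preserving map $R$ exchanges the two basins, and together they have full measure. This proves (b).

For (c) there is only one cycle, and no identification is needed. The phase $\Theta/2$ obeys the same circle map with $(\omega,c_x)$ replaced by $(\omega/2,c_z)$. It has exactly one stable fixed point. ∎

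**Identical devices.** In case (a), any two identical STNOs end up with $\vec S_1=\vec S_2$ or $\vec S_1=R\vec S_2$, each with probability $1/2$. These are the in-phase and anti-phase states of [2], and their equal weight accounts for the strong mixing reported there. All $N$ spins coincide only with probability $2^{1-N}$. In case (c) they coincide with probability one. No weak field can achieve this for OPP, because both $\Gamma$ and $R\Gamma$ persist as attracting circles.

**Mismatch and power.** Let all parameters lie within a distance $\Delta$ of a point of $\mathcal P^*$, and tune $\Omega$ to that point. Condition (11) holds whenever $\Delta/\epsilon$ is below a constant independent of $N$. By (12), the limiting signals differ by $O(\Delta/\epsilon+\epsilon)$. The time variance of the summed signal $\sum_ix_i$ is therefore

$$N^2\left[P_1+O(\Delta/\epsilon+\epsilon)\right],$$

uniformly in $N$, where $P_1$ is the variance of $x$ for one free device. We have $P_1>0$ because, by (2), no circle $x=\text{const}$ is invariant. More generally, (11) only asks that the frequencies agree, so widely different devices lock together once they are tuned to a common frequency.

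## SUMMARY AND CONCLUSION

We have shown that, in the region (4) and off the gluing surface, the biaxial LLGS equation has one limit cycle up to symmetry, and that this cycle attracts almost every orbit. For almost all parameters there, a weak resonant field synchronizes any number of uncoupled STNOs from almost every initial state, with a locking threshold independent of $N$ and power proportional to $N^2$. For in-plane precession, a normal field at half the signal frequency gives complete in-phase synchronization.

The results have three limitations. The amplitude $\epsilon_0$ has not been computed, so Theorem 2 does not certify the particular value $h_{ac}=10$ Oe used in [2]. The exceptional parameter set is closed and of measure zero, but we have not located it. Finally, thermal noise and spatially nonuniform modes lie outside the model.

## REFERENCES

[1] Kaka S. *et al.*, Nature **437** (2005) 389.

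[2] Subash B., Chandrasekar V. K. and Lakshmanan M., EPL **102** (2013) 17010; arXiv:1304.0875.

[3] Subash B., Chandrasekar V. K. and Lakshmanan M., arXiv:1409.4384.

[4] Gopal R. *et al.*, arXiv:1904.04910.

[5] Urazhdin S., Tabor P., Tiberkevich V. and Slavin A., Phys. Rev. Lett. **105** (2010) 104101.

[6] Bonin R., Bertotti G., Serpico C., Mayergoyz I. D. and d'Aquino M., Eur. Phys. J. B **68** (2009) 221.

[7] Hem J., Buda-Prejbeanu L. D. and Ebels U., Phys. Rev. B **100** (2019) 054414.

[8] Bertotti G., Mayergoyz I. D. and Serpico C., *Nonlinear Magnetization Dynamics in Nanosystems* (Elsevier) 2009.

[9] Bazaliy Ya. B., arXiv:0706.0529; see also arXiv:1109.1335.

[10] Zaks M. A. and Pikovsky A., arXiv:1511.05827.

[11] Pikovsky A., Rosenblum M. and Kurths J., *Synchronization* (Cambridge University Press) 2001.

[12] Gasull A. and Giacomini H., arXiv:2101.03874, Remark 3.6, where Cherkas's proof is reproduced.

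[13] Guckenheimer J. and Holmes P., *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer) 1983.

[14] Coppel W. A., *Dichotomies in Stability Theory* (Springer) 1978.

[15] Conley C., *Isolated Invariant Sets and the Morse Index* (American Mathematical Society) 1978.

[16] Hirsch M. W., Pugh C. C. and Shub M., *Invariant Manifolds* (Springer) 1977.
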